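\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\Rm}{\mathbb R}
\newcommand{\Nm}{\mathbb N}
\newcommand{\Cm}{\mathbb C}
\newcommand{\mH}{\mathcal H}
\newcommand{\mY}{\mathcal Y}
\newcommand{\mR}{\mathcal R}
\newcommand{\mI}{\mathcal I}
\newcommand{\mB}{\mathcal B}
\newcommand{\fa}{\mathfrak a}
\newcommand{\aver}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the transmission formula\\ for topologically protected edge transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

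\maketitle

\begin{abstract}
Chen and Bal showed that the current observable of a perturbed interface Hamiltonian is a difference of transmission coefficients of a unitary scattering matrix. Their proof uses a generalized eigenfunction expansion of the perturbed operator, which they derive from a limiting absorption principle. We give a short proof that needs neither. A conserved current can be measured anywhere along the interface, and we measure it at infinity, where the perturbation is absent. The argument works under fewer hypotheses and shows that the trace defining the observable exists. As a complement, we construct the scattering matrix at every non-critical energy and treat Dirac operators with a domain wall.
\end{abstract}

\noindent{\bf AMS:} 35P25, 81Q10, 81U20, 47B10.

\section{Introduction}

An interface between two planar insulators in different topological phases carries more modes in one direction than in the other, and the imbalance survives the introduction of defects; see \cite{BalReview,PS} for background. If the interface is the $x$-axis and the Hamiltonian is $H$, the imbalance is measured by the observable
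\begin{equation}\label{eq:sigma}
  \sigma_I[H]=\Tr\, i[H,P]\varphi'(H),
\end{equation}
which goes back to \cite{SKR}. Here $P=P(x)$ and $\varphi=\varphi(E)$ are \emph{switch functions}, that is, smooth real functions equal to $0$ near $-\infty$ and to $1$ near $+\infty$. The operator $i[H,P]$ is the current through a cross-section of the interface, and $\varphi'(H)$ is a density of states.

Suppose that $H=H_0+Q$, where $H_0$ commutes with translations in $x$ and $Q$ decays as $|x|\to\infty$. At a given energy, $H_0$ has $n_+$ modes moving to the right and $n_-$ modes moving to the left. Chen and Bal \cite[Theorem 2.3]{CB} proved that the matrix describing how $Q$ scatters these modes is unitary, and that its transmission blocks $T_\pm$ satisfy
\begin{equation}\label{eq:main}
  2\pi\sigma_I[H]=\tr T_+^*T_+-\tr T_-^*T_-=n_+-n_-.
\end{equation}
They compute the trace \eqref{eq:sigma} in a complete family of generalized eigenfunctions of $H$. The existence of such a family is their hypothesis [H2]. They justify it by a limiting absorption principle in the manner of Agmon \cite{Agmon} and by an expansion theorem, both of which rest on further a priori estimates for $H_0$.

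\medskip

The aim of this paper is a simpler proof. A stationary state carries the same current through every cross-section, so the cross-section may be sent to infinity. For a single solution of $Hu=Eu$, this gives unitarity. For the density $\varphi'(H)$, it gives $\sigma_I[H]=\sigma_I[H_0]$, and the right-hand side is the integral of a derivative along the branches of spectrum of $H_0$. Hypothesis [H2] disappears, and nothing needs to be known about the spectrum of $H$. The currents of plane waves, found in \cite{CB} by two computations with Schwartz kernels, follow from the single identity \eqref{eq:twowaves}.

The only estimate required is a weighted bound on the resolvent at the point $i$, proved by a Neumann series. It also supplies two steps that are implicit in the arXiv version of \cite{CB}: the operator in \eqref{eq:sigma} is trace class, and $L^2$ asymptotics of a solution determine its current, although the current may involve derivatives.

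\medskip

Much of what we use has a history. The conservation law \eqref{eq:green} is the computation of \cite[Lemma 3.1]{CB}. Deducing unitarity from it is classical for waveguides \cite{NP}; for edge states see also \cite{Bal17,Drouot}. The independence of $\sigma_I$ from $P$ and its stability under perturbations are known in many settings. They have been proved with the Helffer--Sj\"ostrand formula \cite{CG,DGR}, with pseudo-differential calculus \cite[Theorem 2.2]{QB}, and by identifying $2\pi\sigma_I$ with a Fredholm index \cite{Bal22,Bal23}. Our proof of stability uses none of these tools and allows $Q$ to be merely measurable. The formula for $\sigma_I[H_0]$ in terms of spectral branches is that of \cite{CG,DGR}. The weighted resolvent bound is a polynomial version of the conjugation of Combes and Thomas \cite{CT}, and strong convergence is combined with trace ideals in a similar way in \cite{EGS}. Section \ref{sec:existence} adapts a standard Fredholm argument; see \cite[Chapter XIV]{Hormander} and \cite{NP}. All statements that we need about $H$ and $H_0$ are proved below.

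\medskip

Section \ref{sec:main} states the assumptions and results. Sections \ref{sec:current} and \ref{sec:observable} contain the entire proof of the theorem of Chen and Bal. The last two sections are complements, which show that a limiting absorption principle for $H$ is not needed to apply the theorem either. Section \ref{sec:existence} constructs the solutions whose existence the theorem assumes, and section \ref{sec:Dirac} treats Dirac operators.

\section{Assumptions and main results}\label{sec:main}

Let $\mY=L^2(\Rm_y)\otimes\Cm^q$ and $\mH=L^2(\Rm_x;\mY)$. We write $(u,v)=\int u\cdot\bar v\,dxdy$ whenever the integral converges, $D_x=-i\partial_x$, and $\aver{x}=(1+x^2)^{1/2}$.

\begin{definition}
For an integer $p\ge1$, $H^p$ is the Hilbert space of functions $u$ such that $\aver{y}^pu$ and the derivatives of $u$ of order at most $p$ belong to $\mH$. For $s\in\Rm$, we set $L^2_s=\aver{x}^{-s}\mH$ and $H^p_s=\aver{x}^{-s}H^p$, with norms $\|\aver{x}^su\|_{\mH}$ and $\|\aver{x}^su\|_{H^p}$.
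\end{definition}

Up to equivalent norms, these are the spaces of \cite{CB}. Elements of $H^p_s$ are continuous $\mY$-valued functions of $x$, and elements of $H^p$ tend to $0$ in $\mY$ as $|x|\to\infty$. We keep the following part of hypothesis [H1] of \cite{CB}.

\begin{hypothesis}[{[H1]}]\label{hyp:H1}
{\rm(o)} $H_0=\hat H_0(D_x)$ is a differential operator whose coefficients do not depend on $x$. It is self-adjoint with domain $H^p$, and $(H_0-i)^{-1}$ is bounded from $\mH$ to $H^p$.

{\rm(i)} For each $\xi\in\Rm$, the fiber $\hat H_0(\xi)$ has an orthonormal basis of eigenvectors $\phi_j(\xi)\in\mY$, $j\in\Nm$, with eigenvalues $E_j(\xi)$. The eigenvalues and the projectors $\phi_j(\xi)\otimes\phi_j(\xi)$ are smooth in $\xi$. The plane waves
\[
  \psi_j(\xi)=(2\pi)^{-1/2}e^{i\xi x}\phi_j(y;\xi)
\]
belong to $H^p_{-s}$ for $s>\frac12$.

{\rm(ii)} $|E_j(\xi)|\to\infty$ as $|\xi|\to\infty$, and each bounded interval meets finitely many branches $E_j$.
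\end{hypothesis}

\begin{hypothesis}\label{hyp:Q}
$H=H_0+Q$, where $Q(x,y)$ is a bounded measurable Hermitian matrix and $\sup_y|Q(x,y)|\to0$ as $|x|\to\infty$.
\end{hypothesis}

This includes the short-range perturbations of \cite{CB}, which satisfy
\begin{equation}\label{eq:short}
  |Q(x,y)|\le C\aver{x}^{-h}\qquad\text{for some }h>1.
\end{equation}

\paragraph{Scattering matrix and current observable.}
Let $Z$ be the set of critical values of the branches, and fix $E\in\Rm\setminus Z$. The pairs $(j,\xi)$ with $E_j(\xi)=E$ form a compact discrete set, so they can be labeled by $m=1,\dots,M$. We denote by $\xi_m$, $\phi_m$, $\psi_m$ the corresponding wavenumber, profile and plane wave, by $J_m\ne0$ the velocity $E_j'(\xi)$, and by $\epsilon_m=\pm$ its sign. The number of modes with $\epsilon_m=\pm$ is $n_\pm$.

\begin{definition}
A function $u$, belonging to $H^p_{-s}$ for some $s>\frac12$, has \emph{amplitudes} $\alpha^\pm\in\Cm^M$ if
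\[
  \Big\|u(x,\cdot)-\sum_n\alpha_n^\pm\psi_n(x,\cdot)\Big\|_{\mY}\to0\qquad\text{as }x\to\pm\infty.
\]
Its \emph{incoming} and \emph{outgoing} amplitudes are $\alpha_n^{\rm in}=\alpha_n^{-\epsilon_n}$ and $\alpha_n^{\rm out}=\alpha_n^{\epsilon_n}$.
\end{definition}

The remaining assumption of \cite{CB}, with the normalization used there, reads as follows.

\begin{hypothesis}[{[H3]}]\label{hyp:H3}
For each $m$, the equation $Hu=Eu$ has a solution $\psi^Q_m$ with amplitudes $(\alpha^\pm_{mn})_n$ such that $\alpha^{\rm in}_{mn}=\delta_{mn}$.
\end{hypothesis}

Listing the right-moving modes first, we define the scattering matrix by\footnote{In the displayed definition of the reflection coefficients in the arXiv version of \cite{CB}, the superscripts of $\alpha^\pm$ are interchanged. A reflected wave with $J_n>0$ is observed at $x=+\infty$, and this is the convention used in the proof of Proposition 3.5 there.}
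\begin{equation}\label{eq:S}
  S_{mn}=\sqrt{\frac{|J_n|}{|J_m|}}\;\alpha^{\rm out}_{mn},\qquad
  S=\begin{pmatrix}T_+&R_-\\R_+&T_-\end{pmatrix},
\end{equation}
where $T_\pm$ has size $n_\pm\times n_\pm$.

\begin{theorem}\label{thm:main}
Assume Hypotheses \ref{hyp:H1} and \ref{hyp:Q}, and Hypothesis \ref{hyp:H3} at an energy $E\notin Z$. Then $S$ is unitary. For all switch functions $P$ and $\varphi$, the operator $i[H,P]\varphi'(H)$ is trace class and
\[
  2\pi\sigma_I[H]=\tr T_+^*T_+-\tr T_-^*T_-=n_+-n_-.
\]
\end{theorem}

This contains \cite[Theorem 2.3]{CB}. That theorem assumes in addition [H2], the rest of [H1], the decay \eqref{eq:short}, and that $E$ and the support of $\varphi'$ lie in a common interval disjoint from $Z$. The proof is given in sections \ref{sec:current} and \ref{sec:observable}.

\paragraph{Existence of generalized eigenfunctions.}
For short-range perturbations, [H3] need not be assumed. In \cite{CB} it is verified for Dirac operators, away from the eigenvalues of $H$.

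\begin{theorem}\label{thm:existence}
Under Hypotheses \ref{hyp:H1} and \ref{hyp:Q} and the bound \eqref{eq:short}, Hypothesis \ref{hyp:H3} holds at every $E\notin Z$, including the eigenvalues of $H$.
\end{theorem}

This is proved in section \ref{sec:existence}.

\section{Conserved current and unitarity}\label{sec:current}

Let $\tau_tu=u(\cdot+t,\cdot)$. We set
\[
  Q_t=Q(\cdot+t,\cdot),\qquad H(t)=\tau_tH\tau_{-t}=H_0+Q_t,\qquad H(\infty)=H_0 .
\]
We begin with the estimate on which both halves of the proof rely.

\begin{lemma}\label{lem:resolvent}
For each $s\in\Rm$, the operator $H(t)-i$ is an isomorphism from $H^p_s$ onto $L^2_s$. Its inverse $\mR_t$ is bounded uniformly in $t\in\Rm\cup\{\infty\}$.
\end{lemma}

\begin{proof}
For a smooth function $a=a(x)$, the Leibniz rule gives the finite sum
\begin{equation}\label{eq:leibniz}
  [H(t),a]=[H_0,a]=\sum_{l\ge1}(D_x^la)V_l,\qquad V_l=\frac1{l!}(\partial_\xi^l\hat H_0)(D_x).
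\end{equation}
The choice $a=e^{i\kappa x}$ shows that the polynomial $\sum_l\kappa^lV_l$ takes its values in the space $\mB(H^p,\mH)$ of bounded operators. Hence each $V_l$ belongs to that space.

Now take $a=\aver{\delta x}^{-s}$ with $0<\delta\le1$, so that $|a^{-1}D_x^la|\le C_l\delta$ for $l\geq1$. Then $a^{-1}(H(t)-i)a$ differs from $H(t)-i$ by $O(\delta)$ in $\mB(H^p,\mH)$, uniformly in $t$. The operator $H(t)-i:H^p\to\mH$ is invertible, and by translation invariance its inverse has the same norm for all finite $t$. For small $\delta$, a Neumann series therefore inverts $a^{-1}(H(t)-i)a$ with a uniform bound. Finally, multiplication by $a$ is an isomorphism from $H^p$ onto $H^p_s$ and from $\mH$ onto $L^2_s$.
\end{proof}

Since the spaces are nested, the inverses for different $s$ are restrictions of one another.

Fix a switch function $P$ and define the current form
\[
  W(u,v)=(i[H,P]u,v)=(i[H_0,P]u,v).
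\]
By \eqref{eq:leibniz}, $[H_0,P]$ is supported in a bounded interval in $x$, so $W$ is continuous on $H^p_{-s}\times L^2_{-s}$ for every $s$. Moreover, $W(\tau_tu,\tau_tv)=(i[H,P(\cdot-t)]u,v)$. Suppose that $u,v\in H^p_{-s}$ solve $Hu=\lambda u$ and $Hv=\mu v$ with $\lambda,\mu$ real. Since $P'$ has compact support, we may use the symmetry of $H$ to get
\begin{equation}\label{eq:green}
  \frac{d}{dt}W(\tau_tu,\tau_tv)=-\big(i[H,P'(\cdot-t)]u,v\big)=i(\lambda-\mu)\big(P'(\cdot-t)u,v\big).
\end{equation}
The same identity holds for $H_0$, which is the case $Q=0$.

\begin{lemma}\label{lem:plane}
Suppose that $E_j(\xi)=E_k(\eta)$. Then $2\pi W(\psi_j(\xi),\psi_k(\eta))$ equals $E_j'(\xi)$ if $(j,\xi)=(k,\eta)$, and vanishes otherwise.
\end{lemma}

\begin{proof}
We have $\tau_t\psi_j(\xi)=e^{i\xi t}\psi_j(\xi)$. So for any two plane waves, \eqref{eq:green} at $t=0$ reads
\begin{equation}\label{eq:twowaves}
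  (\xi-\eta)\,W(\psi_j(\xi),\psi_k(\eta))=\big(E_j(\xi)-E_k(\eta)\big)\,\big(P'\psi_j(\xi),\psi_k(\eta)\big).
\end{equation}
This settles the case $\xi\ne\eta$. If $E_j(\xi)=E_k(\xi)$, choose the phase of $\phi_k(\eta)$ continuously near $\xi$, divide \eqref{eq:twowaves} by $\xi-\eta$, and let $\eta\to\xi$. The limit is $E_k'(\xi)(P'\psi_j(\xi),\psi_k(\xi))=E_k'(\xi)\delta_{jk}/2\pi$, because $\int P'=1$.
\end{proof}

\begin{lemma}\label{lem:flux}
If $Hu=Eu$ and $u$ has amplitudes $\alpha^\pm$, then
$\sum_n|J_n|\,|\alpha_n^{\rm out}|^2=\sum_n|J_n|\,|\alpha_n^{\rm in}|^2$.
\end{lemma}

\begin{proof}
Let $v=\sum_n\alpha^+_n\psi_n$ and
\[
  f=(H_0-i)(u-v)=(E-i)(u-v)-Qu .
\]
The function $\|f(x,\cdot)\|_{\mY}$ is bounded and tends to $0$ as $x\to+\infty$. Since $s>\frac12$, dominated convergence gives $\tau_tf\to0$ in $L^2_{-s}$ as $t\to+\infty$. By Lemma \ref{lem:resolvent}, $\tau_t(u-v)=\mR_\infty\tau_tf\to0$ in $H^p_{-s}$. As $\tau_tv$ stays bounded in that space,
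\[
  W(\tau_tu,\tau_tu)-W(\tau_tv,\tau_tv)\to0 .
\]
Both terms are constant by \eqref{eq:green}, so they are equal. Lemma \ref{lem:plane} then gives $2\pi W(u,u)=\sum_nJ_n|\alpha_n^+|^2$. The same argument at $-\infty$ gives $2\pi W(u,u)=\sum_nJ_n|\alpha_n^-|^2$. We subtract and use $J_n(|\alpha_n^+|^2-|\alpha_n^-|^2)=|J_n|(|\alpha_n^{\rm out}|^2-|\alpha_n^{\rm in}|^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, first part]
For a row vector $c\in\Cm^M$, Lemma \ref{lem:flux} applied to $u=\sum_mc_m|J_m|^{-1/2}\psi^Q_m$ says that $|cS|=|c|$. Hence $S$ is unitary. In particular, all its rows and columns are unit vectors, and so
\begin{equation}\label{eq:traces}
  \tr T_+^*T_+-\tr T_-^*T_-=\sum_{m,n}\frac{\epsilon_m+\epsilon_n}{2}\,|S_{mn}|^2=\sum_m\epsilon_m=n_+-n_-.
\end{equation}
It remains to treat $\sigma_I$, which we do in the next section.
\end{proof}

Applied to a difference of two solutions, Lemma \ref{lem:flux} also shows that $S$ does not depend on the choice of the $\psi^Q_m$.

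\section{The interface observable}\label{sec:observable}

Let $\mI_r$ be the Schatten class of operators whose singular values are in $\ell^r$. We use three textbook facts.
\begin{itemize}
\item[(a)] H\"older's inequality: $\|K_1\cdots K_5\|_{\mI_1}\le\prod_k\|K_k\|_{\mI_5}$ \cite[Chapter 2]{Simon}.
\item[(b)] If $B_t\to B$ strongly with bounded norms and $K_t\to K$ in $\mI_r$, $r<\infty$, then $B_tK_t\to BK$ in $\mI_r$. (Approximate $K$ by operators of finite rank.)
\item[(c)] If self-adjoint operators satisfy $(A_t-i)^{-1}\to(A-i)^{-1}$ strongly, then $f(A_t)\to f(A)$ strongly for every bounded continuous $f$ \cite[Theorems VIII.19 and VIII.20]{RS}.
\end{itemize}

\begin{lemma}\label{lem:trace}
Let $A:H^p_{-5}\to\mH$ be bounded and let $g\in C_c(\Rm)$. Then $Ag(H(t))$ is trace class for $t\in\Rm\cup\{\infty\}$, and $\Tr Ag(H(t))\to\Tr Ag(H_0)$ as $t\to+\infty$.
\end{lemma}

\begin{proof}
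The inclusion $\iota_k:H^p_{-k}\to L^2_{-k-1}$ belongs to $\mI_5$. Indeed, up to isometries it is the map $\aver{x}^{-1}:H^p\to\mH$. Let $\Lambda=(-\Delta+x^2+y^2)^{1/2}$. Then $\Lambda\aver{x}^{-1}$ is bounded from $H^p$ to $\mH$, since $\|\Lambda v\|^2=\|\nabla v\|^2+\|xv\|^2+\|yv\|^2$. And $\Lambda^{-1}\in\mI_5$, since $\Lambda^2$ has the eigenvalues $2n$, $n\ge1$, with multiplicity $qn$.

With $f(\lambda)=(\lambda-i)^6g(\lambda)$, Lemma \ref{lem:resolvent} lets us write $Ag(H(t))=K_tB_t$, where
\[
  K_t=A(\mR_t\iota_4)(\mR_t\iota_3)(\mR_t\iota_2)(\mR_t\iota_1)(\mR_t\iota_0):H^p\to\mH,
  \qquad B_t=\mR_tf(H(t)):\mH\to H^p .
\]
By (a), $K_t$ is trace class. As $t\to+\infty$, $Q_t\to0$ strongly on each $L^2_s$. Hence $\mR_t-\mR_\infty=-\mR_tQ_t\mR_\infty\to0$ strongly from $L^2_s$ to $H^p_s$. By (b) and (a), $K_t\to K_\infty$ in $\mI_1$. By (c), $B_t\to B_\infty$ strongly. By (b) again, $\Tr K_tB_t=\Tr B_tK_t\to\Tr B_\infty K_\infty=\Tr K_\infty B_\infty$.
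\end{proof}

The lemma applies to $A=i[H_0,P]$, so $\sigma_I[H]$ is well defined. Let $[E_-,E_+]$ be an interval containing the support of $\varphi'$.

\begin{proposition}\label{prop:stable}
$\sigma_I[H]=\sigma_I[H_0]$.
\end{proposition}

\begin{proof}
Let $\chi=P-P(\cdot-t)\in C_c^\infty(\Rm)$ and $\Pi=1_{[E_-,E_+]}(H)$. The operators $\chi\varphi'(H)$ and $H\chi\varphi'(H)$ are trace class by Lemma \ref{lem:trace}, and $\Pi H$ is bounded. Since $\varphi'(H)=\varphi'(H)\Pi$, cyclicity gives
\[
  \Tr H\chi\varphi'(H)=\Tr\,(\Pi H)\chi\varphi'(H)=\Tr\chi H\varphi'(H).
\]
Thus $\Tr\,[H,\chi]\varphi'(H)=0$, and we may replace $P$ by $P(\cdot-t)$ in \eqref{eq:sigma}. Conjugating by $\tau_t$, we obtain
\[
  \sigma_I[H]=\Tr\, i[H_0,P]\varphi'(H(t))\qquad\text{for every }t\in\Rm .
\]
By Lemma \ref{lem:trace}, the right-hand side tends to $\sigma_I[H_0]$ as $t\to+\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, conclusion]
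The set $\Omega=\{(j,\xi):E_j(\xi)\in[E_-,E_+]\}$ has finite measure. On it, the plane waves $\psi_j(\xi)=(E_j(\xi)-i)\mR_\infty\psi_j(\xi)$ are bounded in $H^p_{-1}$. The map $Ug=\sum_j\int g(j,\xi)\psi_j(\xi)\,d\xi$ is an isometry from $L^2(\Omega)$ onto the range of $1_{[E_-,E_+]}(H_0)$, and it diagonalizes $H_0$.

Take a real $\chi\in C_c^\infty(\Rm)$ equal to $1$ on the support of $P'$. Then $\sigma_I[H_0]$ is the Hilbert--Schmidt inner product of $i[H_0,P]\varphi'(H_0)U$ and $\chi U$. These operators have the square-integrable kernels $\varphi'(E_j(\xi))\,i[H_0,P]\psi_j(\xi)$ and $\chi\psi_j(\xi)$. Therefore, by Lemma \ref{lem:plane},
\begin{align*}
  2\pi\sigma_I[H_0]&=2\pi\sum_j\int_\Rm\varphi'(E_j(\xi))\,W(\psi_j(\xi),\psi_j(\xi))\,d\xi\\
  &=\sum_j\int_\Rm\varphi'(E_j(\xi))E_j'(\xi)\,d\xi=\sum_j\Big[\varphi(E_j(\xi))\Big]_{\xi=-\infty}^{\xi=+\infty}.
\end{align*}
The $j$th term is $1$ if the branch $E_j$ runs from $-\infty$ to $+\infty$, it is $-1$ if the branch runs the other way, and it is $0$ otherwise. In each case it is the number of upward crossings of the level $E$ minus the number of downward crossings. The sum is thus $n_+-n_-$. Together with Proposition \ref{prop:stable} and \eqref{eq:traces}, this proves the theorem.
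\end{proof}

\section{Construction of the generalized eigenfunctions}\label{sec:existence}

We now prove Theorem \ref{thm:existence}. Fix $E\notin Z$ and put $s=h/2>\frac12$, so that $Q$ is bounded from $L^2_{-s}$ to $L^2_s$. We first write down two right inverses of $H_0-E$.

\begin{lemma}\label{lem:green}
There are operators $G_\pm$, bounded from $L^2_s$ to $H^p_{-r}$ for every $r>\frac12$, such that
\[
  (H_0-E)G_\pm f=f,\qquad (G_+f,g)=(f,G_-g)\qquad\text{for }f,g\in L^2_s .
\]
The functions $G_\pm f$ have amplitudes. For $G_+f$ we have $\alpha^{\rm in}=0$. For $G_-f$ we have $\alpha^{\rm out}=0$ and $\alpha^{\rm in}_m=-2\pi i\,(f,\psi_m)/|J_m|$.
\end{lemma}

\begin{proof}
Let $\theta$ be a switch function with $\theta'$ even. Then $\beta(\xi)=\int e^{-i\xi x}\theta'(x)\,dx$ is a real Schwartz function with $\beta(0)=1$. With $\pi_m=\phi_m\otimes\phi_m$, define
\begin{gather*}
  B(\xi)=(\hat H_0(\xi)-E)^{-1}-\sum_m\frac{\beta(\xi-\xi_m)}{J_m(\xi-\xi_m)}\,\pi_m,\qquad
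  k_m^\pm(x)=\pm\frac{i}{|J_m|}\,\theta(\pm\epsilon_mx)\,e^{i\xi_mx},\\
  G_\pm f=B(D_x)f+\sum_mk_m^\pm*\pi_mf,
\end{gather*}
where the convolution is in $x$. Expand $(\hat H_0(\xi)-E)^{-1}$ in the basis $\phi_j(\xi)$. By [H1], it is bounded in $\xi$ apart from the polar terms $\pi_m/(J_m(\xi-\xi_m))$. Hence the self-adjoint operators $B(\xi)$ are uniformly bounded.

The $\mY$-valued polynomial $(\hat H_0(\xi)-E)\phi_m$ vanishes at $\xi_m$, so it has the form $(\xi-\xi_m)w_m(\xi)$ with $w_m$ a polynomial. It follows that
\[
  (\hat H_0(\xi)-E)B(\xi)=I-\sum_mC_m(\xi),\qquad C_m(\xi)=J_m^{-1}\beta(\xi-\xi_m)\,(\,\cdot\,,\phi_m)_{\mY}\,w_m(\xi).
\]
This too is uniformly bounded, so $B(D_x)$ is bounded from $\mH$ to $H^p$. Next, $(D_x-\xi_m)k_m^\pm=J_m^{-1}\theta'e^{i\xi_mx}$ has Fourier transform $J_m^{-1}\beta(\xi-\xi_m)$. Thus $(H_0-E)(k_m^\pm*\pi_mf)=C_m(D_x)f$, and summing gives $(H_0-E)G_\pm f=f$.

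The bound in $H^p_{-r}$ holds because $L^2_s\subset L^1(\Rm;\mY)$ and $k^\pm_m$ is bounded with all its derivatives. The duality relation follows from $\overline{k_m^+(-x)}=k_m^-(x)$. Finally, $B(D_x)f\in H^p$ tends to $0$ at both ends. By dominated convergence, $k_m^\pm*\pi_mf$ is asymptotic to $\pm2\pi i|J_m|^{-1}(f,\psi_m)\psi_m$ as $\pm\epsilon_mx\to+\infty$, and tends to $0$ at the other end.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
It suffices to solve
\begin{equation}\label{eq:LS}
  u+G_+Qu=\psi_m,\qquad u\in L^2_{-s}.
\end{equation}
Indeed, by Lemma \ref{lem:green}, a solution belongs to $H^p_{-r}$ for all $r>\frac12$, satisfies $Hu=Eu$, and has the same incoming amplitudes as $\psi_m$.

For $\frac12<r<s$, the inclusion $H^p_{-r}\subset L^2_{-s}$ is compact by Rellich's theorem. So $G_+Q$ is compact on $L^2_{-s}$, and its adjoint on $L^2_s$ is $QG_-$. By the Fredholm alternative, \eqref{eq:LS} is solvable provided $(g,\psi_m)=0$ for every $g\in L^2_s$ with $g+QG_-g=0$. For such a $g$, the function $v=G_-g$ solves $Hv=Ev$, and its outgoing amplitudes vanish. By Lemma \ref{lem:flux}, so do its incoming amplitudes. By Lemma \ref{lem:green}, this means that $(g,\psi_m)=0$.
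\end{proof}

\section{Application to Dirac operators}\label{sec:Dirac}

The main example of \cite{CB} is $H_0=D_x\sigma_1+D_y\sigma_2+{\rm m}(y)\sigma_3$, where ${\rm m}(y)-y$ is real and bounded. To apply our results, we only have to check Hypothesis \ref{hyp:H1} with $p=1$ and $q=2$. We follow the diagonalization in \cite[Section 6.1]{CB}. After a constant unitary change of basis,
\[
  \hat H_0(\xi)=\begin{pmatrix}\xi&\fa\\ \fa^*&-\xi\end{pmatrix},\qquad \fa=\partial_y+{\rm m}(y).
\]
When ${\rm m}(y)=y$, we have $H_0^2=-\Delta+y^2+\sigma_3$, so $H_0$ is self-adjoint on $H^1$ and its graph norm is equivalent to the norm of $H^1$. A bounded change of ${\rm m}$ preserves both properties. This gives (o).

The operators $\fa$ and $\fa^*$ have the domain $\{f: f,\,f',\,yf\in L^2(\Rm)\}$, which embeds compactly in $L^2(\Rm)$. The kernel of $\fa$ is spanned by $\exp(-\int_0^y{\rm m})$, and that of $\fa^*$ is trivial. Hence $\fa^*\fa$ has an orthonormal eigenbasis $(\nu_n)_{n\ge0}$ with eigenvalues $0=\rho_0<\rho_1\le\rho_2\le\cdots\to\infty$. The functions $\mu_n=\rho_n^{-1/2}\fa\nu_n$, $n\ge1$, form a second orthonormal basis. The fiber $\hat H_0(\xi)$ acts on $(0,\nu_0)^t$ as $-\xi$, and on the span of $(\mu_n,0)^t$ and $(0,\nu_n)^t$ as $\xi\sigma_3+\sqrt{\rho_n}\,\sigma_1$. The branches are therefore
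\[
  -\xi\qquad\text{and}\qquad\pm\sqrt{\xi^2+\rho_n},\quad n\ge1,
\]
and the projectors are smooth. This gives (i) and (ii), with $Z=\{\pm\sqrt{\rho_n}:n\ge1\}$.

For $E\notin Z$ we find $n_+=\#\{n\ge1:\rho_n<E^2\}$ and $n_-=n_++1$. Let $Q$ be any Hermitian perturbation satisfying \eqref{eq:short}. By Theorems \ref{thm:main} and \ref{thm:existence}, the scattering matrix exists and is unitary at every $E\notin Z$, and
\[
  2\pi\sigma_I[H_0+Q]=\tr T_+^*T_+-\tr T_-^*T_-=-1 .
\]

\end{document}
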